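# Dynamic Causality versus Duplication in Event Structures and Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic causality lets events add and drop causal dependencies, and its higher-order version lets them add and drop such rules as well. It was introduced to avoid the duplication of events. We determine what it can express, and prove that replacing it by duplication has exponential cost. First, Higher-order Dynamic causality Event Structures (HDESs) express exactly the sets of step sequences that are closed under prefixes and under shrinking the last step. Order three suffices for this, and order two does not. Second, the dropping of causes by pairs of events is exponentially more succinct than labeled Petri nets with small arc weights. Third, for every $k\ge1$, order $k+1$ is exponentially more succinct than order $k$. Both lower bounds are unconditional, hold up to step bisimilarity, and allow arbitrary duplication.

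## 1. Introduction

*Motivation.* Arbach, Karcher, Peters and Nestmann [1] introduced Dynamic Causality Event Structures (DCESs) because static formalisms usually need several copies of an action whose causes change. However, their results compare unlabeled structures, in which copies are unavailable. This leaves two questions. What is the full expressive power of dynamic causality? And is anything gained once the competing model may duplicate events?

*Concurrency Model.* We work with HDESs, which are due to Karcher and Nestmann [2] and top the landscape of [1]. A dependency is a rule of order zero. A rule of order $k+1$ says that a set of events adds or drops a rule of order $k$. As in [1], impossible auxiliary events are allowed, and there are no silent events.

*Overview.* We prove three results.

1. Every HDES has the same step sequences as one of order three, and three is optimal. The expressible behaviors are characterized by two closure properties (Theorems 3.2 and 3.4).
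2. There are first-order HDESs of size $O(n)$ for which every step-bisimilar labeled Petri net has size above $2^{n^{1/48}}$. The net need not be safe, and its arc weights may be as large as $n^{1/48}$ (Theorem 4.4).
3. For every $k\geq1$, there are HDESs of order $k+1$ and size $n$ for which every step-bisimilar labeled HDES of order $k$ has size $2^{\Omega(n^{1/(4k+8)})}$ (Theorem 5.4).

So the hierarchy of orders collapses for expressive power, but never for size.

*Example.* A product may be released once each of several objections has been lifted. Every objection has a list of two-person teams, and is lifted when both members of one team have signed. This takes one dependency per objection and one rule per team. It is the behavior that we prove to be hard for Petri nets.

*Related Work.* In [2], configuration structures are embedded into HDESs (see [1, §6.4]). Pinna [3] unifies many types of event structures by context-dependent causality. In both results, the future of the represented behavior depends only on the set of past events. Our characterization also covers behaviors that depend on their order. We know of no earlier size lower bounds of the above kinds.

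The second result rests on a lower bound for OR–AND–threshold circuits, a class studied in [4, 5]. Our hard function is, up to fan-ins, that of Razborov and Sherstov [6]. A recent preprint [7] places inner product outside the communication polynomial hierarchy, which implies that it is hard for such circuits. That result does not apply to our function, which lies in the second level of the hierarchy. We use instead a higher-order discrete version of Nazarov's normal-cone argument [8]; see Kane [9] for a first-order bound on the cube.

The third result adapts Håstad's depth hierarchy theorem [10]. It combines random projections [11], multi-switching [12, 13], and Razborov's encoding argument in the weighted form of [14]. Both lower bounds end with a branching argument familiar from depth-three circuits [15].

*Structure.* The models are defined in §2. The three results are proved in §3, §4 and §5, and their limits are discussed in §6. Two technical lemmata are proved in the Appendix.

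## 2. Technical Preliminaries

### 2.1. Higher-Order Dynamic Causality

**Definition 2.1.** Let $E$ be a set of events. A *dependency* $c\to t$ with $c,t\in E$ is a *rule* of order $0$. If $r$ is a rule of order $k$ and $M\subseteq E$ is finite and non-empty, then the *adder* $M\blacktriangleright r$ and the *dropper* $M\triangleright r$ are rules of order $k+1$, with *modifier* $M$ and *object* $r$.

An *HDES* is a pair $\Delta=(E,R_0)$, where $R_0$ is a set of rules. Its *order* is the supremum of their orders. Its *size* is the number of its events plus the number of its distinct rules and subrules.

We omit the braces of singleton modifiers. An event $c$ is made *impossible* by a dependency $c\to c$ that no rule drops. An HDES is *plain* if

- all modifiers are singletons,
- no modifier in a rule is an event of its innermost dependency, and
- $a\blacktriangleright r$ and $a\triangleright r$ never both occur as subrules.

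The DCESs of [1] are plain HDESs of order at most one.

**Definition 2.2.** A *state* is a pair $(X,R)$ of a set of events and a set of *present* rules. The initial state is $(\emptyset,R_0)$. A *step* is a finite non-empty set $U\subseteq E\setminus X$. A rule of $R$ with modifier $M$ *fires* if $M\subseteq X\cup U$ and $M\not\subseteq X$. Let $\mathit{Add}$ and $\mathit{Drop}$ be the sets of objects of the firing adders and droppers. The step is *enabled* if

- **(S1)** $c\in X$ whenever $t\in U$ and $(c\to t)\in R\cup\mathit{Add}$, and
- **(S2)** $c\in X$ or $t\in X$ whenever $(c\to t)\in\mathit{Add}\cap\mathit{Drop}$.

It leads to $(X\cup U,\ (R\setminus\mathit{Drop})\cup\mathit{Add})$. The set of step sequences from the initial state is $L(\Delta)$. A *trace* is a step sequence of singletons.

This is Definition 6.2 of [1], read for rules of all orders. The semantics of [2] may treat simultaneous modifications differently; all our statements refer to Definition 2.2. In the hard examples of §4 and §5, no rule is both added and dropped, and no rule is modified in a step in which it fires.

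**Definition 2.3.** A *step language* is a non-empty set $L$ of finite sequences of pairwise disjoint, finite, non-empty sets such that $L$ is closed under prefixes, and $wU\in L$ and $\emptyset\ne V\subseteq U$ imply $wV\in L$.

Every $L(\Delta)$ is a step language, since a rule that fires in $V\subseteq U$ also fires in $U$.

### 2.2. Petri Nets and Duplication

A *Petri net* has finitely many places and transitions, arcs with integer weights, and an initial marking. A step is a multiset of transitions. It is enabled if the marking covers the sum of their input weights. The *size* of a net is its number of places and transitions.

Duplication is modeled by labels. A *labeled system* is an HDES or a Petri net whose events or transitions carry labels, not necessarily distinct. A step is observed as the multiset of its labels. The system is *step bisimilar* to $\Delta$ if their initial states are bisimilar under these observations, where each event of $\Delta$ is its own label.

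**Lemma 2.4.** *Let a labeled system be step bisimilar to $\Delta$, and let the step $I$ be initially enabled in $\Delta$. Then the system has a copy $e_x$ of each $x\in I$ with the following property. For every $V\subseteq I$, it can initially perform $\{e_x\mid x\in V\}$, and it then has the same observable step sequences as $\Delta$ after $V$. (For $V=\emptyset$, no step is taken.)*

*Proof.* Take the copies from a step that matches $I$. Its substeps are enabled. Since $\Delta$ has only one state after $V$, the two states reached are bisimilar. ∎

## 3. Expressive Power

### 3.1. Order Three

**Lemma 3.1.** *Let $U_1,\dots,U_m,U$ be pairwise disjoint, finite, non-empty subsets of $E$, where $m\ge0$, and let $w=U_1\cdots U_m$. There is a set of rules of order at most three, over $E$ and two fresh impossible events, that forbids exactly the steps $V\supseteq U$ directly after $w$.*

*Proof.* Let $X_j=U_1\cup\dots\cup U_j$. Let $c,c'$ be the fresh events, and put $g=U\blacktriangleright(c\to c')$ and $h=U\triangleright(c\to c')$. We take the following rules:

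1. $g$;
2. $X_m\blacktriangleright h$, or $h$ itself if $m=0$;
3. $e\triangleright g$ for all $e\in E\setminus U_1$, or for all $e\in E$ if $m=0$;
4. $X_{j-1}\triangleright(e\triangleright g)$ for $2\le j\le m$ and $e\in U_j$;
5. $e\blacktriangleright(U_j\triangleright g)$ for $e\in U_j$, whenever $|U_j|\ge2$.

They forbid a step over $E$ iff both $g$ and $h$ fire in it, by (S2). So it suffices to show that $g$ and $h$ are both present after a step sequence $v$ iff $v=w$.

Along $w$, the rule $e\triangleright g$ is absent when $e$ occurs. The rule $U_j\triangleright g$ of item 5 is added only by the step $U_j$, so it never fires. Hence $g$ survives, and $h$ is present at the end.

Conversely, let both be present after $v$. Then all of $X_m$ has occurred and no dropper of $g$ has fired. By items 3 and 4, no event outside $X_m$ has occurred, and all of $X_{j-1}$ occurred strictly before each event of $U_j$. If $U_j$ were spread over several steps, the first would add $U_j\triangleright g$ and the last would fire it. Thus $v=w$. ∎

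**Theorem 3.2.** *For a set $L$ of step sequences, the following are equivalent: $L$ is a step language; $L=L(\Delta)$ for some HDES; $L=L(\Delta)$ for some HDES of order at most three. If $L$ uses $n$ events, size $2^{O(n\log n)}$ suffices.*

*Proof.* Let $L$ be a step language. Apply Lemma 3.1 to every pair $(w,U)$ with $w\in L$ and $wU\notin L$, each time with new fresh events. The resulting sets of rules do not interact. After $w\in L$, a step $V$ is therefore forbidden iff it contains some non-empty $U$ with $wU\notin L$. By Definition 2.3, this holds iff $wV\notin L$. Induction on the length gives $L(\Delta)=L$. There are at most $(n+1)^n$ pairs, with $O(n)$ rules each. The other implications are immediate. ∎

For traces, the use of (S2) can be avoided. To block $t$ exactly after $d_1\cdots d_m$, let $r=(c\to t)$ with $c$ fresh and impossible, and let $g=\{d_1,\dots,d_m\}\blacktriangleright r$. Take $g$, the rules $e\triangleright g$ for $e\ne d_1$, the rules $d_{j-1}\triangleright(d_j\triangleright g)$, and the rules $e\triangleright r$ for $e\notin\{d_1,\dots,d_m,t\}$. Then $g$ fires only at the end of $d_1\cdots d_m$, and any further event drops $r$. For $m=0$, take just $r$ and its droppers.

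### 3.2. Lower Orders

For a word $v$ of length at least six and $i\in\{1,2,3\}$, let $v^{(i)}$ result from swapping positions $2i-1$ and $2i$.

**Lemma 3.3.** *Let $\Delta$ have order at most $k$, let $r$ have order at least $k-1$, and let $v$ and all $v^{(i)}$ be traces. For all but at most one $i$, the rule $r$ is present after $v^{(i)}$ iff it is present after $v$.*

*Proof.* Rules with object $r$ are never modified. If none fires along $v$, none fires along a permutation of $v$. Otherwise, let $j$ be the last position at which one fires. A swap that avoids $j$ leaves those firing at $j$ unchanged and creates no later firing. ∎

**Theorem 3.4.** *For $k=0,1,2$, HDESs of order $k+1$ are strictly more expressive than those of order $k$, already with respect to traces.*

*Proof.* At order zero, an enabled event stays enabled until it occurs. This fails for $a\blacktriangleright(t\to t)$. For the other two cases, let $w=d_1\cdots d_6$.

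Let $r=(t\to t)$. Take the rule $r$ and, for $2\le j\le6$, the rules $d_j\triangleright r$ and $d_{j-1}\triangleright(d_j\triangleright r)$. This second-order HDES blocks $t$ exactly after the prefixes of $w$. Assume that a first-order HDES has the same traces. Given the set of past events, a violation of (S1) or (S2) is witnessed by the presence of at most two rules. By Lemma 3.3, the witnesses against $t$ after $w$ are also present after some $w^{(i)}$, a contradiction.

Now consider all repetition-free words over $\{d_1,\dots,d_6,a,t\}$ except $wat$. By Theorem 3.2, they are the traces of a third-order HDES. Assume that order two suffices. If $t$ is blocked after $wa$ because one or two first-order rules would fire, then Lemma 3.3 shows that it is also blocked after some $w^{(i)}a$.

Otherwise, a dependency $c\to t$ is present after $wa$, where $c$ has not occurred. It is absent after $w$, because $wt$ is a trace. So it is added by a first-order rule that is present after $w$ and fires at $a$. By Lemma 3.3, this rule is present after some $w^{(i)}$. Again $t$ is blocked after $w^{(i)}a$, a contradiction. ∎

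The collapse depends on sets as modifiers.

**Theorem 3.5.** *For every $n\geq1$, plain HDESs of order $n$ are strictly more expressive than plain HDESs of order $n-1$.*

*Proof.* Take the rules $a_{\pi(1)}\blacktriangleright\cdots\blacktriangleright a_{\pi(n)}\blacktriangleright(t\to t)$ for all permutations $\pi$. They block $t$ exactly when all $a_i$ have occurred.

Consider any plain HDES with the same traces. By induction on $j\le n$, we find a rule $r_j$ of order $j$ that is present after $a_1\cdots a_{n-j}$ and absent after every trace over a proper subset of $\{a_1,\dots,a_{n-j}\}$.

In a plain HDES, only a present dependency can block a single event. This gives $r_0$. Given $r_j$ with $j<n$, the rule $r_{j+1}=a_{n-j}\blacktriangleright r_j$ must be present after $a_1\cdots a_{n-j-1}$. If it were present after a trace $u$ over a proper subset of these events, then $r_j$ would be present after $ua_{n-j}$, which is excluded. Finally, $r_n$ is an initial rule of order $n$. ∎

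## 4. HDESs versus Petri Nets

If causes can only be dropped, and only by single events, a small Petri net suffices. Give each event one transition and one marked input place. For each dependency $c\to t$, add an input place of $t$ that is filled by $c$ and by each dropper. We show that dropping by pairs changes this completely.

**Definition 4.1.** For an integer $s$, arrange $n=s^{48}$ *cells* in $F=s^3$ *rows* of equal length. The HDES $\Delta_s$ has two *input* events $x_q,y_q$ for each cell $q$, an impossible event $c_j$ for each row $j$, and an event $t$. Its further rules are
$$c_j\to t\qquad\text{and}\qquad\{x_q,y_q\}\triangleright(c_j\to t)\quad\text{for each cell } q\text{ in row }j .$$

The set of all inputs is an enabled step. Identify sets of inputs with vectors in $\{0,1\}^{2n}$. After such a set, $t$ is enabled iff the vector satisfies
$$\Phi=\bigwedge_{j\le F}\ \bigvee_{q\in\text{row } j}(x_q\wedge y_q).$$
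A step-bisimilar net of exponential size exists: use one input place of $t$ for each clause of the monotone conjunctive normal form of $\Phi$.

### 4.1. Corners of Polytopes

The inputs after which a fixed transition is enabled lie in a polytope. We first show that few points are close to many independent facets of a polytope.

Let $\Omega=\{00,01,10\}\subseteq\mathbb R^2$ and $n\ge16$. Let $f_i(z)=a_i\cdot z-b_i$, for $i\le N$, be affine functions on $\mathbb R^{2n}$ with $\|a_i\|_\infty\le\gamma$. For an integer $d\ge1$, put
$$\lambda=2+d\ln(N+1),\qquad \beta^2=2240\,d^3\gamma^2\sqrt{\lambda n}.$$
Call $z$ a *corner* if $f_i(z)\le\gamma$ for all $i$, and there are $i_1,\dots,i_d$ such that, for each $l$,

- $f_{i_l}(z)\ge-\gamma$, and
- $a_{i_l}$ has Euclidean distance more than $\beta$ from the span of $a_{i_1},\dots,a_{i_{l-1}}$.

**Lemma 4.2.** *A uniform $z\in\Omega^n$ is a corner with probability at most $e^9\,2^{-d/2}$.*

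*Proof.* The idea is to push a corner outwards in $2^d$ distinguishable ways, and to show that the images of all corners together have bounded mass.

Let $p=(\lambda n)^{-1/2}\le1/4$. Obtain $z'$ from $z$ by resampling each cell independently with probability $p$. The pair $(z,z')$ is exchangeable. Let $\theta=1/(2d\gamma)$. For a set $\Lambda$ of at most $d$ indices, put $f_\Lambda=\theta\sum_{i\in\Lambda}f_i$ and $w_\Lambda=\theta\sum_{i\in\Lambda}a_i$. Then $\|w_\Lambda\|_\infty\le1/2$.

*Normalization.* For $\|w\|_\infty\le1/2$, define
$$Z_w(z)=\mathbb E\big[e^{w\cdot(z'-z)}\mid z\big]=\prod_q\big(1+p\,\varphi_q(z_q)\big),$$
where $\varphi_q(\sigma)=\mathbb E_{\tau\in\Omega}\,e^{w_q\cdot(\tau-\sigma)}-1\in[-2,2]$. Let $\psi(w)=p\sum_q\mathbb E\varphi_q$, and note that $\psi(-w)=\psi(w)$.

Since $|\ln(1+y)-y|\le y^2$ for $|y|\le1/2$, the difference $\ln Z_w(z)-\psi(w)$ is within $4p^2n\le4$ of
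$$S_w=p\sum_q\big(\varphi_q(z_q)-\mathbb E\varphi_q\big).$$
Hoeffding's lemma gives $\mathbb E\,e^{\pm\lambda S_w}\le e^{2\lambda^2p^2n}=e^{2\lambda}$. Let $w$ range over the vectors $\pm w_\Lambda$. As $4(N+1)^d\le e^\lambda$, we get $\mathbb E\exp(\lambda\max_w|S_w|)\le e^{3\lambda}$. By Jensen's inequality, $\varepsilon(z)=\max_w|\ln Z_w(z)-\psi(w)|$ satisfies
$$\mathbb E\,e^{\varepsilon(z)}\le e^7.\tag{1}$$

*Domination.* Let $\hat\Lambda=\hat\Lambda(z')$ maximize $f_\Lambda(z')-\psi(w_\Lambda)$ among all sets of at most $d$ indices. Put
$$Q=\exp\big(w_{\hat\Lambda}\cdot(z'-z)-\psi(w_{\hat\Lambda})\big).$$
By exchangeability, $\mathbb E[Q\mid z']=Z_{-w_{\hat\Lambda}}(z')\,e^{-\psi(w_{\hat\Lambda})}\le e^{\varepsilon(z')}$. So $\mathbb EQ\le e^7$.

Let $z$ be a corner, and let $T=\{i_1,\dots,i_d\}$. For $\Lambda\subseteq T$, put $D_\Lambda=e^{w_\Lambda\cdot(z'-z)}/Z_{w_\Lambda}(z)$. We have $f_\Lambda(z)\ge-1/2$ and $f_{\hat\Lambda}(z)\le1/2$. Hence
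$$w_\Lambda\cdot(z'-z)-\psi(w_\Lambda)\le f_{\hat\Lambda}(z')-\psi(w_{\hat\Lambda})+\tfrac12\le\ln Q+1,$$
and therefore
$$\max_{\Lambda\subseteq T}D_\Lambda\le e^{\varepsilon(z)+1}Q.\tag{2}$$

*Separation.* The Hessian of $w\mapsto\ln Z_w(z)$ is the covariance matrix of $z'$ under its conditional law tilted by $e^{w\cdot z'}$. Under this law the cells are independent, and each takes each value in $\Omega$ with probability at least $p/(3e^2)\ge p/23$. So for $v\in\mathbb R^2$, the variance of $v\cdot z'_q$ is at least
$$\frac p{23}\Big(v_1^2+v_2^2-\frac{(v_1+v_2)^2}3\Big)\ge\frac p{70}\|v\|^2 .$$
For distinct $\Lambda,\Lambda'\subseteq T$, considering the last $i_l$ on which they differ gives $\|w_\Lambda-w_{\Lambda'}\|>\theta\beta$. Strong convexity now yields
$$\mathbb E\big[\sqrt{D_\Lambda D_{\Lambda'}}\mid z\big]=\frac{Z_{(w_\Lambda+w_{\Lambda'})/2}}{\sqrt{Z_{w_\Lambda}Z_{w_{\Lambda'}}}}\le e^{-p\theta^2\beta^2/560}=e^{-d}.$$
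The maximum of non-negative numbers is at least their sum minus the sum of their pairwise minima. Since $\mathbb E[D_\Lambda\mid z]=1$, we obtain
$$\mathbb E\big[\max_{\Lambda\subseteq T}D_\Lambda\mid z\big]\ge2^d-2^{2d-1}e^{-d}\ge2^{d-1}.\tag{3}$$

By (2), (3) and $\mathbb EQ\le e^7$, the corners with $e^{\varepsilon(z)}\le2^{d/2}$ have probability at most $2e^8\,2^{-d/2}$. By (1), the other corners have probability at most $e^7\,2^{-d/2}$. ∎

### 4.2. The Lower Bound

Let $\mu$ be the following distribution on $\Phi^{-1}(1)$. Draw $z\in\Omega^n$ uniformly, and in each row overwrite one uniformly chosen cell by $11$.

**Lemma 4.3.** *Let $s$ be large. Let $P\subseteq\{0,1\}^{2n}$ be defined by $N\le2^s$ inequalities $f_i\le0$, where the $a_i$ are integer vectors with $\|a_i\|_\infty\le s$. If $P\subseteq\Phi^{-1}(1)$, then $\mu(P)<2^{-s}$.*

*Proof.* Split each row into $s^{43}$ *groups* of $s^2$ cells. Changing at most $F$ groups changes each $f_i$ by at most $2s^6$. Apply Lemma 4.2 with $d=4s$ and $\gamma=3s^6$, so that $\beta^2=O(s^{40})$.

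For a set $\Lambda$ of at most $d$ indices, let $W_\Lambda$ be the span of $\{a_i\mid i\in\Lambda\}$. Let $P_\Lambda$ consist of those $\xi\in P$ for which every $a_i$ with $f_i(\xi)\ge-2s^6$ is within distance $\beta$ of $W_\Lambda$.

Let $\xi\sim\mu$ be obtained from $z$. Then $|f_i(\xi)-f_i(z)|\le2s^4$. If $\xi\in P$ and $z$ is not a corner, a greedy choice of indices shows that $\xi$ lies in some $P_\Lambda$. We will prove
$$\mu(P_\Lambda)\le2^{1-F}.\tag{4}$$
The lemma follows, since then $\mu(P)\le e^9\,4^{-s}+(2^s+1)^{4s}\,2^{1-s^3}<2^{-s}$.

Fix $\Lambda$. Independently for each group $G$, draw a pair $(z_G,z_G^+)$ as in Lemma A.1, applied to the restrictions to $G$ of the $a_i$ with $i\in\Lambda$. Here $z_G$ is uniform on $\Omega^G$, and $z_G^+$ is distributed like a uniform vector with one random cell overwritten by $11$. Call $G$ *good* if $z_G^+-z_G$, extended by zeros, is orthogonal to $W_\Lambda$. This has probability at least $15/16$.

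Independently, choose a uniform group $G_j$ in each row $j$. Let $\xi$ equal $z_G^+$ on the chosen groups and $z_G$ on the others. Then $\xi\sim\mu$. The probability that fewer than $F/2$ chosen groups are good is at most $2^F16^{-F/2}=2^{-F}$.

Now fix all pairs $(z_G,z_G^+)$, a set $J$ of at least $F/2$ rows, and the groups $G_j$ for $j\notin J$. For a set $B$ of groups in distinct rows of $J$, let $\xi_B$ equal $z_G^+$ on $B$ and on the fixed groups, and $z_G$ elsewhere. Call $C$ *successful* if it consists of one good group from each row of $J$, and $\xi_C\in P_\Lambda$.

Let $B$ be a proper subset of a successful $C$. Some row of $\xi_B$ contains no $11$, so $\xi_B\notin P$. Let $i$ be least with $f_i(\xi_B)>0$. Then $-2s^6\le f_i(\xi_C)\le0$. Hence the component $a_i^\perp$ of $a_i$ orthogonal to $W_\Lambda$ has norm at most $\beta$.

Since $f_i(\xi_B)\ne f_i(\xi_C)$, the integer $a_i\cdot(z_G^+-z_G)$ is non-zero for some $G\in C\setminus B$. As $G$ is good, this integer equals $a_i^\perp\cdot(z_G^+-z_G)$. By the Cauchy–Schwarz inequality, the restriction of $a_i^\perp$ to $G$ has squared norm at least $1/(2s^2)$. At most $K=2s^2\beta^2=O(s^{42})$ groups have this property, and they are determined by $B$.

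Thus every successful set is built from $\emptyset$ by $|J|$ extensions, with at most $K$ options each. For large $s$, the random choice is successful with probability at most $(K/s^{43})^{|J|}\le16^{-F/2}$. Summing over $J$ gives at most $2^{-F}$, which proves (4). ∎

**Theorem 4.4.** *For large $s$, every labeled Petri net with arc weights at most $s$ that is step bisimilar to $\Delta_s$ has size greater than $2^s$. The HDES $\Delta_s$ has order one and size $O(s^{48})$.*

*Proof.* Assume that the size is at most $2^s$. Choose copies of the inputs by Lemma 2.4. After the copies of $\xi\in\{0,1\}^{2n}$ have occurred, the number of tokens on each place is an affine function of $\xi$, with integer coefficients in $[-s,s]$. So each transition labeled $t$ is enabled on a set of vectors defined by at most $2^s$ such inequalities.

By Lemma 2.4, the union of these sets is $\Phi^{-1}(1)$. There are at most $2^s$ of them, and each has measure below $2^{-s}$ by Lemma 4.3. This contradicts $\mu(\Phi^{-1}(1))=1$. ∎

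## 5. Higher Order versus Duplication

### 5.1. From Formulas to HDESs

For $k\ge0$, let $\Psi_k$ be the read-once formula with $k+2$ alternating layers of gates, numbered $0,\dots,k+1$ from the top. The top gate is an AND of fan-in $s^6$. The gates in layers $1,\dots,k$ have fan-in $s^4$, and the bottom gates have fan-in $s^2$. Let $\Psi_k^+$ be the same formula with bottom fan-in $2s^2$.

We regard the variables as *input* events. An input that has occurred has value $1$ if the bottom gates are ORs, and value $0$ if they are ANDs. An input that has not occurred has the opposite value, so it does not affect its gate.

**Definition 5.1.** Let $k\ge1$. The HDES $\Gamma_{k,s}$ has the inputs of $\Psi_k^+$, *ticks* $d_{l,i}$ for $1\le l\le k$ and $1\le i\le s^4$, an event $t$, and an impossible event $c_v$ for each gate $v$ in layer $1$. Its further rules are:

- a chain of dependencies through all ticks, in order of decreasing $l$, that ends in $t$;
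- $d\blacktriangleright(x\to x)$ for the first tick $d$ and each input $x$;
- $r(v)=(c_v\to t)$ for each gate $v$ in layer $1$;
- $r(v')=d_{l,i}\triangleright r(v)$ for the $i$-th child $v'$ of each gate $v$ in layer $l$, where $1\le l\le k$;
- $x\triangleright r(v)$ for each input $x$ of each bottom gate $v$.

This HDES is plain, has order $k+1$, and has size $\Theta(s^{4k+8})$. Its inputs occur freely and concurrently until the first tick disables them. The ticks then occur one at a time.

Consider a gate $v$ after the last event that can drop $r(v)$. By induction from the bottom, if $v$ is an OR, then $r(v)$ is present iff $v$ is false. If $v$ is an AND, then $r(v)$ is present iff $v$ is true. Hence $t$ can follow the ticks iff the inputs satisfy $\Psi_k^+$.

A step-bisimilar labeled DCES of exponential size exists. It has one copy of $t$ for each satisfying set $V$, which depends on $V$ and the last tick and is disabled by all other inputs.

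### 5.2. From HDESs to Circuits

A *$\Pi_j$-circuit* has $j$ alternating layers of gates over literals, an AND at the top, and bottom fan-in at most $s$. A *$\Sigma_j$-circuit* is the dual. From now on, $k$ is fixed and $s$ is large.

**Lemma 5.2.** *Assume that a labeled HDES of order at most $k$ and size $N\le2^{s/4}$ is step bisimilar to $\Gamma_{k,s}$. Then $\Psi_k$ is a disjunction of at most $2^{ks^5}$ $\Pi_{k+2}$-circuits with at most $2^{s-1}$ gates each.*

*Proof.* Identify the inputs with their copies from Lemma 2.4. Pair up the inputs of each bottom gate, and keep one random member of each pair. For a modifier containing more than $s$ inputs, all of them are kept with probability at most $2^{-s}$. So we can fix a choice for which this happens to no modifier. Let $I$ be the set of kept inputs. On subsets of $I$, the formula $\Psi_k^+$ becomes $\Psi_k$.

Let $e=(e_1,\dots,e_m)$ be a sequence of events labeled, in order, by the ticks and $t$. For $V\subseteq I$, let $C_e(V)$ state that $V\{e_1\}\cdots\{e_m\}$ is a step sequence. By Lemma 2.4, $\Psi_k=\bigvee_eC_e$. There are at most $N^{ks^4+1}\le2^{ks^5}$ sequences $e$.

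Fix $e$, and number the steps $0,\dots,m$. A rule with modifier $M$ can fire only if $M\subseteq I\cup\{e_1,\dots,e_m\}$. It can then fire only at one step, namely the largest $i$ with $e_i\in M$, or $0$ if there is none. It does so iff it is present before that step and $M\cap I\subseteq V$. The latter condition is a conjunction of at most $s$ literals.

We claim that, for a rule $r$ of order $k-j$, the predicates "$r$ is present before step $i$" and "$r$ fires" have both $\Sigma_{j+2}$- and $\Pi_{j+2}$-circuits. For $j=0$, presence is constant, so this is clear. For $j>0$, we use two descriptions:

- $r$ is present before step $i$ iff it is initial and no dropper of $r$ fires before $i$, or some adder of $r$ fires at a step $h<i$ and no dropper of $r$ fires at $h+1,\dots,i-1$.
- $r$ is absent before step $i$ iff it is not initial and no adder of $r$ fires before $i$, or some dropper of $r$ fires at a step $h<i$ and no adder of $r$ fires at $h,\dots,i-1$.

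Both are disjunctions of conjunctions of $\Pi_{j+1}$-circuits, so both have $\Sigma_{j+2}$-circuits. For firing, add the literals of $M\cap I\subseteq V$ to each conjunction of the first description. For non-firing, add their negations to the disjunction of the second. This proves the claim.

A violation of (S1) or (S2) at a given step is a conjunction of at most two literals with either the presence of one dependency or the firing of at most two first-order rules. By the claim, the disjunction $\neg C_e$ of all violations has a $\Sigma_{k+2}$-circuit. Sharing subcircuits, it has $O(N^3)\le2^{s-1}$ gates. ∎

The number of disjuncts is far beyond the sizes excluded by the usual depth hierarchy theorem. We therefore need the following version.

**Lemma 5.3.** *Let $k\ge0$ and $A\ge1$ be fixed integers. For large $s$, the formula $\Psi_k$ is not a disjunction of $2^{As^5}$ $\Pi_{k+2}$-circuits that each have at most $2^{s-1}+As^5$ gates above the bottom layer.*

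*Proof.* We use induction on $k$, for all $A$.

Let $k=0$ and $F=s^6$. The formula $\Psi_0$ has $s^{2F}$ satisfying assignments with $F$ ones, and none with fewer. Consider a $\Pi_2$-circuit that implies $\Psi_0$ and accepts such a set $C$ of ones. Each $B\subsetneq C$ violates some clause. The first such clause has a positive literal in $C\setminus B$. So $C$ is built in $F$ extensions with at most $s$ options each, and the circuit accepts at most $s^F$ such sets. Hence at least $s^F>2^{As^5}$ circuits are needed.

Let $k\ge1$, and assume such a disjunction. The two lowest layers have the same types in the circuits and in $\Psi_k$. We treat the case of ORs of ANDs; the other case exchanges $0$ and $1$.

Apply Lemma B.1 to the bottom DNFs of each circuit, with the bottom gates of $\Psi_k$ as blocks and $L=As^4+1$. It fails for some circuit with probability at most $2^{-s}$.

A given block misses $S$ with probability at most $e^{-s/2}$. Split the blocks below each gate of layer $k$ into $s^2$ sets of size $s^2$. A given such set misses $Z$ with probability at most $e^{-s/65}$. There are polynomially many blocks and sets, so some projection avoids all these failures.

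Under this projection, a bottom gate $b$ of $\Psi_k$ becomes $y_b$ if $b\in Z$, and $0$ otherwise. Setting surplus variables $y_b$ to $0$ turns $\Psi_k$ into $\Psi_{k-1}$.

Each circuit becomes a disjunction over at most $2^{2sL}$ leaves of a decision tree. At a leaf, every bottom DNF equals a CNF of width at most $s$, which merges with the AND layer above it. Adding the literals of the branch to the top gate gives a $\Pi_{k+1}$-circuit, with $O(s^5)$ additional gates above the bottom layer. There are $2^{O(s^5)}$ such circuits in total, which contradicts the induction hypothesis. ∎

**Theorem 5.4.** *Let $k\ge1$ and let $s$ be large. Every labeled HDES of order at most $k$ that is step bisimilar to $\Gamma_{k,s}$ has size greater than $2^{s/4}$. The HDES $\Gamma_{k,s}$ is plain, has order $k+1$, and has size $\Theta(s^{4k+8})$.*

*Proof.* Combine Lemmata 5.2 and 5.3. ∎

In particular, second-order dynamics is exponentially more succinct than labeled DCESs.

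### 5.3. Nets with Arbitrary Weights

Together with a recent result, Definition 5.1 gives a weaker separation from Petri nets that needs no bound on the weights. Only the corollary below depends on that result.

**Theorem 5.5** ([7]). *The inner product $x\cdot y\bmod2$ of two $n$-bit vectors has no constant-depth AND/OR formulas of size $2^{(\log n)^{O(1)}}$ whose leaves test combinatorial rectangles or their complements.*

**Corollary 5.6.** *There are HDESs of size $n^{O(1)}$ and order $O(\log n)$ that have no step-bisimilar labeled Petri nets of size $2^{(\log n)^{O(1)}}$, whatever the arc weights.*

*Proof.* Inner product has an alternating formula over literals, with an AND at the top, fan-in two and depth $O(\log n)$. Apply the construction of Definition 5.1 to it, with one input per literal and two ticks per layer.

Consider a step-bisimilar net of size $N$. By Lemma 2.4, inner product is a disjunction, over $N^{O(\log n)}$ transition sequences, of conjunctions of $O(N\log n)$ inequalities $\alpha(x)\le\alpha'(y)$. Replace the values of $\alpha$ and $\alpha'$ by their ranks in a common sorted list. Each inequality then compares two $(n+1)$-bit numbers, which takes a constant-depth formula of polynomial size over rectangles. Now apply Theorem 5.5. ∎

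## 6. Conclusions

With respect to expressive power, the landscape of HDESs is
$$\text{order }0<\text{order }1<\text{order }2<\text{order }3=\text{order }4=\dots=\text{all step languages}.$$
With respect to size, every further order gives an exponential gain, even against structures that duplicate events. Dropping by pairs already gives such a gain against Petri nets with small arc weights. This proves a quantitative form of the claim that motivated [1].

Three questions remain open here. Does Theorem 4.4 hold for arbitrary arc weights? Do the lower bounds have analogues for linear-time equivalences, where Lemma 2.4 fails? And what are the true exponents? We have not tried to optimize ours.

## References

1. Y. Arbach, D. S. Karcher, K. Peters, U. Nestmann. Dynamic causality in event structures. *LMCS* 14(1:17), 2018.
2. D. S. Karcher, U. Nestmann. Higher-order dynamics in event structures. *ICTAC*, 2015.
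3. G. M. Pinna. Representing dependencies in event structures. *LMCS* 16(2:3), 2020.
4. K. A. Hansen, V. V. Podolskii. Polynomial threshold functions and Boolean threshold circuits. *Information and Computation* 240, 2015.
5. M. DiCicco, V. Podolskii, D. Reichman. Nearest neighbor complexity and Boolean circuits. arXiv:2402.06740.
6. A. A. Razborov, A. A. Sherstov. The sign-rank of AC⁰. *SIAM J. Comput.* 39, 2010.
7. Separating PHᶜᶜ from PSPACEᶜᶜ via Walsh–Hadamard rigidity. arXiv:2612.21418, 2026.
8. F. Nazarov. On the maximal perimeter of a convex set in ℝⁿ with respect to a Gaussian measure. *Geometric Aspects of Functional Analysis*, 2003.
9. D. M. Kane. The average sensitivity of an intersection of half spaces. *STOC*, 2014.
10. J. Håstad. Almost optimal lower bounds for small depth circuits. *STOC*, 1986.
11. B. Rossman, R. A. Servedio, L.-Y. Tan. An average-case depth hierarchy theorem for Boolean circuits. *FOCS*, 2015.
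12. R. Impagliazzo, W. Matthews, R. Paturi. A satisfiability algorithm for AC⁰. *SODA*, 2012.
13. J. Håstad. On the correlation of parity and small-depth circuits. *SIAM J. Comput.* 43, 2014.
14. N. Thapen. Notes on switching lemmas. arXiv:2202.05651.
15. J. Håstad, S. Jukna, P. Pudlák. Top-down lower bounds for depth-three circuits. *Computational Complexity* 5, 1995.

## Appendix A. HDESs versus Petri Nets

Few linear forms cannot detect a single cell $11$.

**Lemma A.1.** *Let $s$ be large and $g=s^2$. Let $H$ be a tuple of at most $4s$ linear forms on $\mathbb R^{2g}$ with integer coefficients in $[-s,s]$. Let $z$ be uniform on $\Omega^g$, and let $z^+$ be distributed like $z$ with one uniformly chosen cell overwritten by $11$. Then $z$ and $z^+$ can be coupled so that $H(z)=H(z^+)$ with probability at least $15/16$.*

*Proof.* It suffices to show that the laws of $H(z)$ and $H(z^+)$ have total variation distance $o(1)$.

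The tuple $H(z)$ takes at most $(4gs+1)^{4s}$ values. Since the cells are independent, the mutual informations $I_q=I(z_q;H(z))$ sum to $O(s\log s)$.

Let $\nu$ be the law of $H(z)$, and let $\nu_{q,\sigma}$ be its law when cell $q$ is set to $\sigma$. By Pinsker's inequality, $\nu_{q,\sigma}$ is within distance $\delta_q=\sqrt{3I_q/2}$ of $\nu$ for each $\sigma\in\Omega$. As $H$ is linear, the pair $(\nu_{q,11},\nu_{q,01})$ is a translate of the pair $(\nu_{q,10},\nu_{q,00})$. So $\nu_{q,11}$ is within $2\delta_q$ of $\nu_{q,01}$, and within $3\delta_q$ of $\nu$. The average of $3\delta_q$ over all cells is $O\big(\sqrt{(s\log s)/g}\big)=o(1)$. ∎

## Appendix B. Higher Order versus Duplication

Let a finite set of variables be partitioned into *blocks*. A *random projection* is a pair $\rho=(S,Z)$. Each variable is in $S$ with probability $p=1/(2s)$, and each block is in $Z$ with probability $q=1/(65s)$, all independently. Variables outside $S$ are set to $1$. A variable of $S$ in block $b$ is replaced by a new variable $y_b$ if $b\in Z$, and is set to $0$ otherwise.

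**Lemma B.1.** *Let $\phi_1,\dots,\phi_K$ be DNFs of width at most $s$, where $K\le2^s$, and let $L\ge1$. With probability at least $1-2^{-sL}$, there is a decision tree on the $y_b$ of depth at most $2sL$ such that, at each of its leaves, every projected $\phi_i$ has a decision tree of depth at most $s$.*

*Proof.* Delete all terms that contain a variable and its negation. Given $\rho$ and a partial assignment $\pi$ to the $y_b$, call a term *dead* if one of its literals has value $0$.

The *canonical tree* of $\phi_i$ at $\pi$ takes the first term that is not dead and queries all its unassigned $y_b$. It accepts if the term is then true, and repeats otherwise. It rejects when all terms are dead.

We build the common tree in *rounds*, starting with the empty $\pi$. If all canonical trees at $\pi$ have depth at most $s$, we stop. Otherwise, we take the first $\phi_i$ and the first branch with more than $s$ queries. We cut this branch after the term at which the number of queries first exceeds $s$. This leaves an assignment $\alpha$ to more than $s$ and at most $2s$ variables. The common tree queries these variables and extends $\pi$ by the answers $\alpha'$.

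It suffices to bound the probability that some branch has at least $L$ rounds. For such a $\rho$, fix the first $L$ rounds of one such branch. Let $T_1,\dots,T_m$ be the terms processed along the $L$ cut branches. Each queries at least one block, and no block is queried twice. Let $h>sL$ be the total number of queries.

*Encoding.* For each block $b$ queried by a term $T_j$, remove $b$ from $Z$, and remove from $S$ the variables of $b$ that occur unnegated in $T_j$. Call the result $\rho^*$. It keeps all constant values of $\rho$. It also gives value $1$ to every literal of $T_j$ in a block queried by $T_j$. We record the following advice:

- for each round, the index $i$;
- for each query, a position in its term that identifies the block, the values under $\alpha$ and $\alpha'$, and whether it is the last query of its term (at most $8s$ options);
- for each term, the set of positions of the variables removed for it.

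The ends of the rounds follow by counting queries.

*Decoding.* Assume that $T_1,\dots,T_{j-1}$ and their blocks have been recovered, so that $\rho$ is known on these blocks. Let $\pi_j$ be the assignment in force when $T_j$ was selected. It consists of the values $\alpha'$ of earlier rounds and the values $\alpha$ for the earlier terms of the current round, so it is known.

Apply $\rho$ and $\pi_j$ on the recovered blocks, and $\rho^*$ elsewhere. This keeps all constant values given by $\rho$ and $\pi_j$, and makes $T_j$ true. So $T_j$ is the first term of the current DNF that is not dead. The advice identifies its blocks and its removed variables. By induction, $\rho^*$ and the advice determine $\rho$.

*Counting.* If $u$ variables were removed, then
$$\Pr[\rho]=\Pr[\rho^*]\Big(\frac q{1-q}\Big)^h\Big(\frac p{1-p}\Big)^u .$$
Summing the last factor over the possible removed sets of one term gives at most $(1-p)^{-s}\le2$. There are at most $h$ terms. Summing over $\rho^*$ and the remaining advice, the probability is at most
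$$K^L\sum_{h>sL}\Big(\frac{16sq}{1-q}\Big)^h\le2^{sL}\sum_{h>sL}4^{-h}\le2^{-sL}.\qquad∎$$
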